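\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HdC}{\mathbf H^{2}_{\mathbb C}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bx}{{\bf x}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\SU}{{\rm SU}(2,1)}
\newcommand{\PU}{{\rm PU}(2,1)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short construction of complex hyperbolic groups\\
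with many parabolic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Parker and Will found a one parameter family of representations of the free
group $\la a,b\ra$ in $\SU$ sending $a$, $b$, $ab$, $ab^{-1}$, $ab^2$, $a^2b$
and $[a,b]$ to parabolic maps. We give a short proof of their theorem, which
obtains the family from a $2\times2$ matrix and a quadratic equation. We also
give a direct proof of their correspondence between balanced ideal tetrahedra
and $(3,3,\infty)$ groups.
\end{abstract}

\section{Introduction}

This paper is about two-generator subgroups $\la A,B\ra$ of $\SU$, acting on
the complex hyperbolic plane $\HdC$, in which many words are parabolic. When
$A$, $B$ and $AB$ are parabolic, such a group represents a three-holed sphere
whose boundary curves have been pinched. Non-elementary groups of this kind are
rigid in ${\rm PSL}(2,\C)$. In $\SU$ they can be deformed, and Parker and Will
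\cite{PW} used this freedom to pinch four more curves.

Their examples have a three-fold symmetry: $A=J_1J_2$ and $B=J_2J_1$, where
$J_1$ and $J_2$ are regular elliptic maps of order three with parabolic
product. The group $\la J_1,J_2\ra$ is then called a \textit{$(3,3,\infty)$
group}. We always regard it as marked by its ordered pair of generators. There
are two main results in \cite{PW}, and we prove both. The first describes these
groups geometrically (Theorem \ref{thm-bijection}):

\begin{theorem*}
Conjugacy classes of $(3,3,\infty)$ groups in $\PU$ correspond bijectively to
$\PU$-orbits of non-degenerate balanced ideal tetrahedra.
\end{theorem*}

The second, which is our principal concern, provides the extra parabolic
elements (Theorem \ref{thm-pinch} and Corollary \ref{cor-seven}):

\begin{theorem*}
There is a continuous one parameter family of pairwise non-conjugate
$(3,3,\infty)$ groups in which $J_1J_2^{-1}$ and $[J_1,J_2]$ are parabolic. In
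each of them the seven elements $A$, $B$, $AB$, $AB^{-1}$, $AB^2$, $A^2B$ and
$[A,B]$ are parabolic, and $A$ and $B$ have different fixed points.
\end{theorem*}

In \cite{PW} the first theorem is proved using cross-ratios, a classification
of the isometries with a neutral fixed point, and the cocycle relation for the
Cartan invariant. For the second, the generators are written in terms of three
angles attached to the tetrahedron. After two changes of variables, the
condition on the commutator becomes a polynomial equation of degree eight in
two unknowns, which is shown to have solutions by a change of sign.

Our proof of the second theorem does not use tetrahedra. We diagonalise $J_1$.
The traces $z=\tr(J_1J_2)$ and $w=\tr(J_1^{-1}J_2)$ then prescribe the diagonal
of $J_2$, and $x=\tr[J_1,J_2]$ can be read from a $2\times2$ block of $J_2$.
When $J_1J_2$ and $J_1^{-1}J_2$ are parabolic, the outcome is
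$$
|z|^2+|w|^2=2\Re x+3,\qquad 2|z|^2|w|^2=27+4(\Im x)^2.
$$
So we may choose the parabolic trace $x$ first, solve a quadratic equation for
$|z|^2$ and $|w|^2$, and write down the block. The proofs of the two theorems
share one lemma, which excludes complex reflections by taking a single trace.

The use of the three-fold symmetry, and the correspondence in the first
theorem, are due to Parker and Will. The relation between $z$, $w$ and $x$ is
also known. It is a case of Lawton's trace equation for ${\rm SL}(3,\C)$
\cite{Law}, which Acosta \cite{Ac} worked out for $\Z_3*\Z_3$ in order to
describe its $\SU$ and ${\rm SU}(3)$ character varieties. Guilloux and Will
\cite{GW} give pairs of order three matrices in ${\rm SL}(3,\C)$ in terms of
traces. A proof along those lines needs Lawton's theorem, the existence of an
invariant Hermitian form, and the determination of its signature. The block
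computation of Section \ref{sec-params} replaces all three. We assume only
textbook facts about $\HdC$, recalled where they are used.

Parker and Will ask whether the groups $\la A,B\ra$ in the second theorem are
discrete and free. We do not address that question.

\section{Products of elliptic maps of order three}

Background on $\HdC$ may be found in \cite{CG,Gol}. We write $\la\cdot,\cdot\ra$
for the Hermitian form of signature $(2,1)$ on $\C^3$, linear in the first
variable, and $\bp$ for a lift of a point $p$. Boundary points lift to null
vectors, and lifts of distinct boundary points are never orthogonal. We set
$\omega=e^{2\pi i/3}$ and $[S,T]=STS^{-1}T^{-1}$.

\subsection{Traces and isometry types}

We use the following standard facts (see Section 6.2 of \cite{Gol}). An element
of $\SU$ is parabolic if and only if it is not diagonalisable. In that case its
eigenvalues have modulus one and it fixes exactly one point of $\partial\HdC$.
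For any element, eigenvectors belonging to distinct eigenvalues of modulus one
are orthogonal.

An element of trace $z$ has characteristic polynomial $X^3-zX^2+\bar zX-1$.
Hence its eigenvalues are $e^{i\theta},e^{i\theta},e^{-2i\theta}$ exactly when
$z$ equals
$$
d(\theta)=2e^{i\theta}+e^{-2i\theta}.
$$
The curve $\Delta$ traced by $d$ is the \textit{deltoid}. It contains the trace
of every parabolic element. We have
$$
|d(\theta)|^2=5+4\cos3\theta,\qquad
\Re\bigl(d(\theta)^3\bigr)=11+14\cos3\theta+2\cos^23\theta,
$$
and so Goldman's polynomial $f(z)=|z|^4-8\Re(z^3)+18|z|^2-27$ vanishes on
$\Delta$.

The regular elliptic maps of order three are those whose lifts have trace zero.
Such a lift $J\in\SU$ satisfies $J^3=I$ and has an orthogonal basis of
eigenvectors, with eigenvalues $1,\omega,\bar\omega$. None of these vectors can
be null, so $J$ fixes no point of $\partial\HdC$.

\subsection{Excluding complex reflections}

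The next lemma is essentially the content of Section 4.3 of \cite{PW}. Our
proof is different.

\begin{lemma}\label{lem-refl}
Let $S,T\in\SU$ have trace zero. If $\tr(ST)\in\Delta$, then $ST$ is parabolic
or scalar.
\end{lemma}

\begin{proof}
Otherwise $ST$ is diagonalisable, with a double eigenvalue $\lambda$ and a
simple eigenvalue $\mu$, both of modulus one. Thus
$ST=\lambda I+(\mu-\lambda)\Pi$, where $\Pi$ is the orthogonal projection onto
the span of a non-null vector $\bn$. Multiplying by $S^{-1}$ and taking traces
gives
$$
0=(\mu-\lambda)\frac{\la S^{-1}\bn,\bn\ra}{\la\bn,\bn\ra}.
$$
Since $S^3=I$, the vectors $\bn$, $S\bn$, $S^2\bn$ are pairwise orthogonal.
They are all positive or all negative, which is impossible in signature
$(2,1)$.
\end{proof}

\section{Constructing $(3,3,\infty)$ groups from tetrahedra}

In this section we prove the first theorem. Section \ref{sec-pinch} does not
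depend on it.

\subsection{Permuting three boundary points}

For triples outside a complex line the following is in Section 7.1.3 of
\cite{Gol}. The proof below covers all triples at once.

\begin{lemma}\label{lem-triple}
Given distinct $p,q,r\in\partial\HdC$, exactly one regular elliptic map of
order three in $\PU$ sends $p$ to $q$ and $q$ to $r$ (and hence $r$ to $p$).
\end{lemma}

\begin{proof}
Take coordinates in which the form is $x_1\bar y_3+x_2\bar y_2+x_3\bar y_1$ and
$\bq=(1,0,0)$, $\bp=(0,0,1)$, $\br=(\alpha,\beta,1)$. Here
$\alpha=\la\br,\bp\ra\ne0$. A unitary matrix sending $p$ to $q$ and $q$ to $r$
has its outer columns proportional to $\br$ and $\bq$, and its middle column
orthogonal to both. Up to a scalar, these matrices are therefore
$$
\begin{bmatrix}
\alpha/k&-\epsilon\bar\beta&k\\ \beta/k&\epsilon&0\\ 1/k&0&0
\end{bmatrix},\qquad k>0,\quad|\epsilon|=1.
$$
The trace is zero exactly when $k=|\alpha|$ and $\epsilon=-\alpha/|\alpha|$.
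\end{proof}

\subsection{Balanced tetrahedra}

\begin{definition}[\cite{PW}]
A \textit{non-degenerate ideal tetrahedron} is an ordered quadruple
$(p_1,p_2,p_3,p_4)$ of distinct points of $\partial\HdC$. It is
\textit{balanced} if $p_3$ and $p_4$ have the same orthogonal projection onto
the geodesic $(p_1p_2)$.
\end{definition}

As observed in \cite{PW}, being balanced is equivalent to the following
equation, which does not depend on the lifts:
\begin{equation}\label{eq-balanced}
\frac{|\la\bp_3,\bp_1\ra|}{|\la\bp_3,\bp_2\ra|}
=\frac{|\la\bp_4,\bp_1\ra|}{|\la\bp_4,\bp_2\ra|}.
\end{equation}
Indeed, if $\la\bp_1,\bp_2\ra=-1$, the geodesic is given by
$\bx=s\bp_1+s^{-1}\bp_2$ with $s>0$, and $\la\bx,\bx\ra=-2$. The projection of a
boundary point $q$ minimises the Busemann function of $q$ on the geodesic, so
it minimises
$$
|\la\bq,\bx\ra|^2=s^2|\la\bq,\bp_1\ra|^2+s^{-2}|\la\bq,\bp_2\ra|^2
+\text{constant}.
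$$
The minimum is at $s^{-2}=|\la\bq,\bp_1\ra|/|\la\bq,\bp_2\ra|$.

\begin{theorem}\label{thm-bijection}
For a $(3,3,\infty)$ group in $\PU$, let $p$ be the boundary fixed point of
$J_1J_2$. The map
$$
(J_1,J_2)\longmapsto\bigl(p,\,J_2(p),\,J_1(p),\,J_2^{-1}(p)\bigr)
$$
is a $\PU$-equivariant bijection onto the set of non-degenerate balanced ideal
tetrahedra. It therefore induces a bijection from conjugacy classes to orbits.
\end{theorem}

\begin{proof}
Let $\tau=(p_1,p_2,p_3,p_4)$ be any non-degenerate ideal tetrahedron. By Lemma
\ref{lem-triple} there is a unique pair of regular elliptic maps of order three
with
\begin{equation}\label{eq-cycles}
J_1:p_2\mapsto p_1\mapsto p_3,\qquad J_2:p_1\mapsto p_2\mapsto p_4.
\end{equation}
We claim that $J_1J_2$ is parabolic if and only if $\tau$ is balanced. Lift
both maps to $\SU$. Then $J_1J_2\bp_1=\lambda\bp_1$ for some $\lambda$. The
product preserves the flag $\C\bp_1\subset\bp_1^\perp$, so its eigenvalues are
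$\lambda$, $\bar\lambda/\lambda$ and $1/\bar\lambda$. It is not scalar, as it
sends $p_4$ to $p_3$. By Lemma \ref{lem-refl} it is parabolic if and only if
$|\lambda|=1$. Now take $\bp_2=J_1^{-1}\bp_1$, $\bp_3=J_1\bp_1$ and
$\bp_4=J_2^{-1}\bp_1$, so that $J_2\bp_1=\lambda\bp_2$. Applying $J_1$ and $J_2$
respectively gives
$$
\la\bp_1,\bp_3\ra=\la\bp_3,\bp_2\ra,\qquad
\la\lambda\bp_2,\bp_4\ra=\la\bp_4,\bp_1\ra.
$$
The two sides of \eqref{eq-balanced} are thus $1$ and $|\lambda|$, which proves
the claim.

Conversely, start with a $(3,3,\infty)$ group and let $(p_1,p_2,p_3,p_4)$ be
the quadruple in the statement. It satisfies \eqref{eq-cycles}. Each triple in
\eqref{eq-cycles} consists of distinct points, because $J_1$ and $J_2$ have
order three and fix no boundary point. Also $p_3=J_1J_2(p_4)\ne p_4$, because
$p_1$ is the only boundary fixed point of $J_1J_2$. So the quadruple is
non-degenerate, and it is balanced by the claim. In view of \eqref{eq-cycles},
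the two constructions are inverse to each other and equivariant.
\end{proof}

\section{Symmetric groups with more parabolic elements}\label{sec-pinch}

\subsection{Parameters}\label{sec-params}

From now on the Hermitian form has matrix $H=\diag(1,1,-1)$. Let
$J_1,J_2\in\SU$ have trace zero. After multiplying $J_1$ by a cube root of
unity and conjugating the pair, we have
\begin{equation}\label{eq-J}
J_1=\begin{bmatrix}\omega&0&0\\0&\bar\omega&0\\0&0&1\end{bmatrix},\qquad
J_2=\begin{bmatrix}t_1&b&*\\c&t_2&*\\ *&*&t_3\end{bmatrix}.
\end{equation}
The equations $\tr J_2=0$, $\tr(J_1J_2)=z$ and $\tr(J_1^{-1}J_2)=w$ are
equivalent to
\begin{equation}\label{eq-t}
3t_1=\bar\omega z+\omega w,\qquad 3t_2=\omega z+\bar\omega w,\qquad 3t_3=z+w.
\end{equation}
We use the abbreviations
$$
u=|z|^2,\quad v=|w|^2,\quad m=t_1t_2-\bar t_3,\quad
\sigma=1+|t_3|^2-|t_1|^2-|t_2|^2.
$$
The first lemma, a form of the Cartan decomposition, says which entries can
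occur.

\begin{lemma}\label{lem-block}
Complex numbers $t_1,t_2,t_3,b,c$ are the entries, placed as in \eqref{eq-J},
of some $J_2\in\SU$ if and only if
$$
|t_3|\ge1,\qquad bc=m,\qquad |b|^2+|c|^2=\sigma.
$$
\end{lemma}

\begin{proof}
Let $M$ be the upper left $2\times2$ block and $\eta$ the row beneath it. The
first two columns are orthonormal if and only if $M^*M-I=\eta^*\eta$. Such a
row $\eta$ exists if and only if the smaller eigenvalue of $M^*M$ is $1$, that
is
$$
\tr(M^*M)=1+|\det M|^2\quad\text{and}\quad|\det M|\ge1.
$$
A unique third column then completes the matrix to an element $J_2$ of $\SU$.
Cramer's rule and $J_2^{-1}=HJ_2^*H$ show that its last diagonal entry is
$\overline{\det M}$. Requiring this to be $t_3$ gives the three conditions.
\end{proof}

\begin{lemma}\label{lem-identity}
Let $z,w\in\C$ and define $t_1,t_2,t_3$ by \eqref{eq-t}. Then
\begin{align}
\sigma&=1+2|t_3|^2-(u+v)/3,\label{eq-sigma}\\
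27\bigl(\sigma^2-4|m|^2\bigr)&=2uv-27-f(z)-f(w).\label{eq-disc}
\end{align}
\end{lemma}

\begin{proof}
Put $h=t_1\bar t_2$. Multiplying out \eqref{eq-t} gives
$$
h=|t_3|^2-\frac{u+v}{6}+i\,\frac{u-v}{6\sqrt3},\qquad 27\,t_1t_2t_3=z^3+w^3.
$$
As $t_3=-t_1-t_2$, we have $\sigma=1+2\Re h$, which is \eqref{eq-sigma}. Also
$|m|^2=|h|^2+|t_3|^2-2\Re(t_1t_2t_3)$. Therefore
\begin{align*}
27\bigl(\sigma^2-4|m|^2\bigr)
&=27\Bigl(1+4\bigl(\Re h-|t_3|^2\bigr)-4(\Im h)^2+8\Re(t_1t_2t_3)\Bigr)\\
&=27-18(u+v)-(u-v)^2+8\Re(z^3+w^3),
\end{align*}
which is \eqref{eq-disc}.
\end{proof}

Up to sign, the right hand side of \eqref{eq-disc} is the discriminant of the
trace equation studied by Acosta \cite{Ac}.

\begin{lemma}\label{lem-comm}
If $J_1,J_2\in\SU$ are given by \eqref{eq-J} and \eqref{eq-t}, then
$$
2\tr[J_1,J_2]=u+v-3+i\sqrt{27}\,\bigl(|c|^2-|b|^2\bigr).
$$
\end{lemma}

\begin{proof}
Write $J_1=I+E$ and $J_1^{-1}=I+\bar E$, where
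$E=\diag(\omega-1,\bar\omega-1,0)$ has trace $-3$. The upper left block of
$J_2^{-1}$ is $M^*$. Using $|\omega-1|^2=3$ and $(\omega-1)^2=-3\omega$, we find
$$
\tr[J_1,J_2]=-3+\tr\bigl(EJ_2\bar EJ_2^{-1}\bigr)
=3\bigl(|t_1|^2+|t_2|^2-1-\omega|b|^2-\bar\omega|c|^2\bigr).
$$
The imaginary part is as stated. Since $|b|^2+|c|^2=\sigma$, twice the real
part is $6|t_3|^2-3\sigma$. This equals $u+v-3$ by \eqref{eq-sigma}.
\end{proof}

\subsection{Super-pinching}

Borrowing the term from \cite{PW}, we call a pair $J_1,J_2\in\SU$ of trace zero
\textit{super-pinched} if $J_1J_2$, $J_1J_2^{-1}$ and $[J_1,J_2]$ are parabolic.
Here $J_1J_2^{-1}$ may be replaced by $J_1^{-1}J_2$, which is conjugate to its
inverse.

For $x=d(\theta)$ with $|\theta|\le\pi$, consider the equations
\begin{equation}\label{eq-uv}
u+v=2\Re x+3,\qquad 2uv=27+4(\Im x)^2.
\end{equation}
We have $2\Re x+3=(1+2\cos\theta)^2$ and $\Im x=2\sin\theta\,(1-\cos\theta)$. So
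$u$ and $v$ are the roots of a real quadratic with discriminant
$$
(1+2\cos\theta)^4-32\sin^2\theta\,(1-\cos\theta)^2-54.
$$
This even function equals $27$ at $0$, decreases strictly on $[0,\pi/3]$, and is
at most $16-54$ on $[\pi/3,\pi]$. Let $\theta_0\in(0,\pi/3)$ be its zero. Then
\eqref{eq-uv} has a real solution exactly when $|\theta|\le\theta_0$.

\begin{theorem}\label{thm-pinch}
The values of $\tr[J_1,J_2]$ on super-pinched pairs are exactly the numbers
$d(\theta)$ with $|\theta|\le\theta_0$. Moreover, there is a continuous family
of super-pinched pairs, indexed by $\theta\in[0,\theta_0]$, with
$\tr[J_1,J_2]=d(\theta)$. No two pairs in this family are conjugate in $\PU$.
\end{theorem}

\begin{proof}
Let $x=d(\theta)$ with $|\theta|\le\theta_0$, and let $(u,v)$ solve
\eqref{eq-uv}. Then $0\le u+v\le9$ and $uv>9$, so $u$ and $v$ lie in $(1,9)$.
As $\phi$ runs over $[0,\pi/3]$, the number $|d(\phi)|^2$ decreases from $9$ to
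$1$. Furthermore $0\le\arg d(\phi)\le\phi$, since $\Im d(\phi)\ge0$ and
$e^{-i\phi}d(\phi)=2+e^{-3i\phi}$. Let $z$ and $w$ be the points of this arc of
$\Delta$ with $|z|^2=u$ and $|w|^2=v$, and define $t_1,t_2,t_3$ by \eqref{eq-t}.
The angle between $z$ and $w$ is at most $\pi/3$, so
$$
9|t_3|^2=|z+w|^2\ge u+v+\sqrt{uv}\ge3\sqrt{uv}>9.
$$
Thus $|t_3|>1$, and $\sigma>0$ by \eqref{eq-sigma}.

Put $\delta=2\Im x/\sqrt{27}$. As $f(z)=f(w)=0$, equations \eqref{eq-disc} and
\eqref{eq-uv} give $\sigma^2-\delta^2=4|m|^2$. We can therefore choose
$b,c\in\C$ with
$$
|b|^2=\frac{\sigma-\delta}{2},\qquad|c|^2=\frac{\sigma+\delta}{2},\qquad bc=m.
$$
Lemma \ref{lem-block} now provides a pair \eqref{eq-J} in $\SU$, and
$\tr[J_1,J_2]=x$ by Lemma \ref{lem-comm}.

Each of $J_1J_2$, $J_1^{-1}J_2$ and $[J_1,J_2]=J_1(J_2J_1^{-1}J_2^{-1})$ is a
product of two elements of trace zero and has its trace on $\Delta$. By Lemma
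\ref{lem-refl}, each is parabolic or scalar. The first two are not scalar,
because $u,v<9$. If the third were scalar, then $J_1$ and $J_2$ would commute
in $\PU$ and the parabolic map $J_1J_2$ would have finite order. Hence the pair
is super-pinched.

For $\theta\in[0,\theta_0]$ we have $\delta\ge0$, and the choices $u\ge v$,
$c=\sqrt{(\sigma+\delta)/2}$, $b=m/c$ are continuous in $\theta$. The row $\eta$
in Lemma \ref{lem-block} is non-zero, as $|t_3|>1$, and is determined up to a
unit factor. It can thus be chosen continuously along the interval, and it
determines the last column. The pairs are not conjugate in $\PU$ because
$|d(\theta)|$ is strictly decreasing.

Finally, take any super-pinched pair and normalise it as in \eqref{eq-J}. This
does not change $x=\tr[J_1,J_2]$, and $z,w,x$ lie on $\Delta$. Lemmas
\ref{lem-block} and \ref{lem-identity} give $27(|c|^2-|b|^2)^2=2uv-27$. So
\eqref{eq-uv} holds by Lemma \ref{lem-comm}, and $x=d(\theta)$ with
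$|\theta|\le\theta_0$.
\end{proof}

We pass to the free group by means of the word identities used in \cite{PW}.

\begin{corollary}\label{cor-seven}
There is a continuous one parameter family of pairs $A,B\in\SU$, no two of them
conjugate in $\PU$, for which $A$, $B$, $AB$, $AB^{-1}$, $AB^2$, $A^2B$ and
$[A,B]$ are parabolic and the boundary fixed points of $A$ and $B$ are
distinct.
\end{corollary}

\begin{proof}
In the family of Theorem \ref{thm-pinch}, set $A=J_1J_2$ and $B=J_2J_1$. Since
$J_1^3=J_2^3=I$, the conjugation $g\mapsto J_1^{-1}gJ_1$ acts by
$$
A\mapsto B\mapsto(AB)^{-1}\mapsto A,\qquad
[J_1,J_2]=AB^{-1}\mapsto BAB\mapsto(A^2B)^{-1}.
$$
Moreover $BAB$ is conjugate to $AB^2$, and $[A,B]=(J_1J_2^{-1})^3$. So all seven
elements are parabolic. The fixed points of $A$ and $B=J_1^{-1}AJ_1$ differ,
because $J_1$ fixes no boundary point. The pairs are distinguished by
$|\tr(AB^{-1})|=|d(\theta)|$.
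\end{proof}

\begin{remark}
The variables in the degree eight equation $P(X,Y)=0$ of \cite{PW} are $X=v$
and $Y=2\Im x$, and that equation is obtained by eliminating $u$ from
\eqref{eq-uv} and imposing $x\in\Delta$. There are two real solutions $(u,v)$
of \eqref{eq-uv} when $|\theta|<\theta_0$, and they merge at
$\theta=\pm\theta_0$. Hence the locus $P=0$, $X>0$ is a topological circle. In
\cite{PW} this is observed with the help of a plot and a machine computation of
a resultant.
\end{remark}

\end{document}
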